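# Spatially Randomized Designs Can Reduce Regret: Minimax Rates for Bandits with Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines how far spatial randomization can reduce the cumulative loss of a sequential experiment. On each of $T$ days, one of $k$ treatments is assigned to each of $N$ spatial units. Outcomes are bounded, vary arbitrarily over space and time, and are subject to spillovers that decay with distance. The best known expected regret in this model is of order $\sqrt{kT}$, attained by giving all units the same treatment each day. We find the minimax regret up to constant factors for all $k$, $N$ and $T$, every decay profile, and grids of every dimension $d\ge2$. Under interference of range $r\ge1$ it is
$$\min\{T,\ \sqrt{kT},\ \sqrt{T\log k}+(k/M)^{1/3}T^{2/3}\},\qquad M=N/(r+1)^d.$$
The improvement comes from randomizing a fraction of the clusters against a common background treatment. We also treat a dynamic setting with carryover of $m$ days. There the minimax regret is of order $\min\{T,\sqrt{mT\log k}+(mk/M)^{1/3}T^{2/3}\}$ whenever $M\ge\log^2(eT/m)$.

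## 1. Introduction

Experiments on online platforms serve real users, so every day spent on an inferior policy has a cost. The usual measure of this cost is regret, the cumulative loss in excess of that of the best policy. Regret is hard to control in spatial experiments. Outcomes in different regions share common shocks, and the treatment of one region can affect its neighbors.

Consider a ride-sourcing company choosing among $k$ pricing rules. It can run one rule citywide each day. This causes no conflict between regions, but yields only one noisy observation per day. It can instead run different rules in different districts. This yields many comparisons, but drivers and riders cross the district boundaries, and the resulting distortion is itself a loss.

For estimation, Yang et al. (2024) showed that independent assignment across clusters averages out spatially correlated noise, and that the clusters should be about as large as the interference range. For regret, Jia, Frazier and Kallus (2024) introduced the model of multi-armed bandits with interference. They showed that global (switchback) designs attain the usual adversarial bandit rate $\sqrt{kT}$, and they described these designs as optimal in expectation because the order $\sqrt T$ cannot be improved. Their cluster-randomized policy improves the tail of the regret but not the order of its expectation. This leaves undetermined how the minimax regret depends on the number of units, the number of treatments and the strength of interference.

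We resolve this question by carrying the idea of Yang et al. from estimation to regret. Firstly, we give a design that lies between the global and cluster-randomized designs. Its expected regret can be smaller than that of every global design by a factor of order $\sqrt{k/\log k}$. Secondly, we prove a matching lower bound over all adaptive designs. It requires no regularity of the decay profile and loses no logarithmic factor. Thirdly, we show that under temporal carryover the gain is polynomial in $T$, even for two treatments. For fixed carryover, global designs have regret at least of order $(T/\log T)^{2/3}$, whereas regret of order $\sqrt T$ is attainable if and only if $M\gtrsim\sqrt T$.

### 1.1 Related work

***Designs under interference.*** Leung (2022) and Faridani and Niehaus (2026) derived estimation rates under decaying spillovers. Ugander and Yin (2023) randomized the clustering itself, as we do, and Jia, Kallus and Yu (2023) studied clustered switchback designs. Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) developed minimax theory for network experiments. These works measure estimation error and do not charge for outcomes lost during the experiment.

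***Bandits with interference.*** The closest work is Jia, Frazier and Kallus (2024), whose model we use on a grid. Our rates agree with their order $\sqrt T$ for fixed $k$ and $N$, but show that $\sqrt{kT}$ is not the minimax rate uniformly in $N$. Agarwal et al. (2024), Gleich, Laber and Volfovsky (2026) and Wang et al. (2026) learn unit-specific assignments in stochastic models, which is a different benchmark.

***Costly observations and switches.*** A $T^{2/3}$ trade-off arises when observations must be purchased (Seldin et al., 2014) and when losses have memory (Arora, Dekel and Tewari, 2012). For switching costs, Dekel et al. (2014) proved a lower bound using a multiscale random walk, and Gan (2026) found the exact rate. Additional observations can remove this barrier (Shi, Lin and Jiao, 2022; Cheng, Zhou and Ji, 2023). In those models the price or number of observations is specified in advance. In ours it has to be derived from the geometry of arbitrary assignments.

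Our algorithms use the regularizer of Zimmert and Seldin (2020) and lazy resampling in the spirit of Geulen, Vöcking and Winkler (2010). Our lower bounds build a spatial counterpart of the walk of Dekel et al., and the dynamic lower bound also uses their walk directly.

### 1.2 Outline of the paper

Section 2 treats the nondynamic setting and Section 3 adds carryover. Section 4 concludes. All proofs are in the supplementary material that follows. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ unless stated otherwise.

## 2. Nondynamic Setting

### 2.1 Problem formulation

The units form the grid $U=\{1,\dots,n\}^d$, with $d\ge2$ and $N=n^d$. Let $B(u,s)$ be the set of units within sup-norm distance $s$ of $u$. There are $k\ge2$ treatments, and an assignment is a vector $z\in[k]^U$. The loss of unit $u$ on day $t$ is $Y_{t,u}(z)\in[0,1]$. These functions are unknown and fixed before the experiment.

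**Modeling interference.** Let $\psi:\{0,1,\dots\}\to[0,1]$ be a known nonincreasing function.

**Assumption 2.1.** For all $t$, $u$ and $s$, we have $|Y_{t,u}(z)-Y_{t,u}(z')|\le\psi(s)$ whenever $z$ and $z'$ agree on $B(u,s)$.

Since $B(u,n-1)=U$, we set $\psi(s)=0$ for $s\ge n-1$ without loss of generality.

**Experimental designs.** On day $t$, a design draws $Z_t\in[k]^U$ using past observations, and then observes $Y_{t,u}(Z_t)$ for every $u$. It is *global* if each $Z_t$ is constant across units. Write $\ell_t(z)=N^{-1}\sum_uY_{t,u}(z)$, and let $\mu_t(a)=\ell_t(a,\dots,a)$. The regret is
$$\mathbb E\sum_{t=1}^T\ell_t(Z_t)-\min_{a\in[k]}\sum_{t=1}^T\mu_t(a).$$
Let $V$ be the infimum over designs of the worst-case regret under Assumption 2.1. Restricting to global designs gives the ordinary bandit problem, whose value is $V^g\asymp\min\{T,\sqrt{kT}\}$ (Auer et al., 2002; Audibert and Bubeck, 2009).

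For $0\le s\le n-1$, define
$$M_s=\frac{N}{(s+1)^d},\qquad \varphi(s)=\frac1{s+1}\sum_{j=0}^{s-1}\psi(j).$$
Up to constants, $M_s$ is the number of clusters of radius $s$ that fit in the region. The quantity $\varphi(s)$ is the loss per unit that the boundary of such a cluster can cause.

### 2.2 Design and learning

**Partially randomized design.** Fix a radius $s$, a fraction $q\in(0,1]$ and a distribution $p$ on $[k]$ with positive entries. A *pattern* is drawn as follows.

1. Tile $\mathbb Z^d$ by cubes of side $4(s+1)$, with a uniformly random shift. The nonempty intersections of tiles with $U$ are the clusters.
2. Declare each cluster *active* independently with probability $q$.
3. Give each active cluster an independent treatment drawn from $p$.

All remaining units receive one independent *background* treatment drawn from $p$. Thus $q=1$ gives a cluster-randomized design, and $q\to0$ gives the global design.

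Call $u$ *interior* if $u+\{-s,\dots,s\}^d$ lies within one tile. This has probability $\pi=\{1-s/(2s+2)\}^d\ge2^{-d}$. We estimate $\mu_t(a)$ by
$$\widehat g_t(a)=\frac1{N\pi q\,p(a)}\sum_{u}\mathbb I\{u\text{ is interior, and its cluster is active with treatment }a\}\,Y_{t,u}(Z_t).\tag{1}$$

**Proposition 2.2.** Under Assumption 2.1, the partially randomized design satisfies

(i) $|\mathbb E\widehat g_t(a)-\mu_t(a)|\le\psi(s)$;

(ii) $\mathbb E\widehat g_t(a)^2\le16^d\{1+1/(qM_s\,p(a))\}$;

(iii) $\mathbb E\ell_t(Z_t)\le\langle p,\mu_t\rangle+\psi(s)+d2^{d-1}q\varphi(s)$.

Part (ii) is the benefit of spatial randomization. The factor $1/p(a)$ of the global design is divided by $qM_s$, however strongly the outcomes are correlated. Part (iii) is the price. Each unit has marginal treatment distribution $p$, so only the boundaries of active clusters add to the loss.

**Learning rule.** Given $\eta,\zeta>0$, let $p_t$ minimize, over all distributions $p$ on $[k]$,
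$$\Big\langle p,\sum_{i<t}\widehat g_i\Big\rangle+\Psi(p),\qquad \Psi(p)=\sum_a\Big\{\frac{p(a)\log p(a)}\eta-\frac{2\sqrt{p(a)}}\zeta\Big\}.\tag{2}$$

> **Algorithm 1 (nondynamic setting).** Given $s$ and $q$, set $\eta=\sqrt{(\log k)/T}$ and $\zeta=\sqrt{qM_s/T}$. On each day $t$, compute $p_t$ from (2), run the partially randomized design with $p=p_t$, and compute $\widehat g_t$ from (1).

### 2.3 Regret in the nondynamic setting

Define
$$F(s)=T\psi(s)+\Big(\frac{kT^2\varphi(s)}{M_s}\Big)^{1/3}+\Big(\frac{kT}{M_s}\Big)^{1/2}.$$

**Theorem 2.3.** For all $n,T\ge1$, all $k,d\ge2$ and every profile $\psi$,
$$V\asymp\min\Big\{T,\ \sqrt{kT},\ \sqrt{T\log k}+\min_{0\le s\le n-1}F(s)\Big\}.$$
The third expression is attained by Algorithm 1, with the minimizing $s$ and $q=\min\{1,(k/(TM_s\varphi(s)^2))^{1/3}\}$. We take $q=1$ if $\varphi(s)=0$.

The term $\sqrt{T\log k}$ would be incurred even if all potential outcomes were revealed. The three terms of $F$ reflect spillovers from beyond radius $s$, losses at cluster boundaries, and the limited number of clusters. We illustrate the theorem in three cases.

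**Case 1 (No interference).** If $\psi\equiv0$, then $s=0$ is optimal, and $V\asymp\min\{T,\sqrt{T\log k}+\sqrt{kT/N}\}$.

**Case 2 (Finite range).** Let $\psi(s)=\mathbb I\{s<r\}$ with $1\le r\le n-1$, and put $M=M_r$. Every $s<r$ gives $F(s)\ge T$, and $F$ is increasing for $s\ge r$. The last term of $F(r)$ is dominated by the middle one unless both are at least of order $T$. Hence
$$V\asymp\min\{T,\ \sqrt{kT},\ \sqrt{T\log k}+(k/M)^{1/3}T^{2/3}\}.$$
For $k\le T$, the efficiency ratio relative to global designs is therefore
$$\frac V{V^g}\asymp\min\Big\{1,\ \sqrt{\frac{\log k}k}+\Big(\frac T{kM^2}\Big)^{1/6}\Big\}.$$

**Case 3 (Polynomial decay).** Let $\psi(s)=(s+1)^{-\gamma}$ for $s<n-1$, where $0<\gamma\ne1$. With constants that also depend on $\gamma$,
$$V\asymp\min\Big\{T,\ \sqrt{kT},\ \sqrt{T\log k}+T\Big(\frac k{NT}\Big)^\alpha\Big\},\qquad\alpha=\frac\gamma{3\gamma+d-\min(\gamma,1)}.$$
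To see this, put $b=s+1$ and $x=k/(NT)$. Both sides are of order $T$ if $x>1$, so let $x\le1$. For $1\le s<n-1$,
$$F(s)/T\asymp b^{-\gamma}+(xb^{d-\min(\gamma,1)})^{1/3}+(xb^d)^{1/2}.$$
At $b=x^{-\alpha/\gamma}$ the first two terms equal $x^\alpha$, and the third is no larger. If this $b$ exceeds $n-1$, the third term shows that $Tx^\alpha\gtrsim\sqrt{kT}$. Finally, $F(n-1)\ge\sqrt{kT}$.

**Remark 1.** Case 3 has a transition at $\gamma=1$ in every dimension. For $\gamma<1$, the exponent equals the estimation exponent $\gamma/(2\gamma+d)$ of Leung (2022) and Faridani and Niehaus (2026). For $\gamma>1$ it is strictly smaller, because boundary losses make it too costly to use all available clusters.

**Remark 2.** In Case 2 the clusters have side of order $r$, as Yang et al. (2024) recommend for estimation. However, only a fraction $q\asymp(k/(MT))^{1/3}$ of them is randomized. In the plane, taking $q=1$ and enlarging the clusters instead gives only the weaker term $(k/M)^{1/4}T^{3/4}$ in our bound.

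## 3. Dynamic Setting

We now allow earlier treatments to affect current outcomes. Fix $1\le r\le n-1$ and $1\le m\le T$, and let $M=N/(r+1)^d$.

**Assumption 3.1.** The loss $Y_{t,u}\in[0,1]$ is a fixed function of the treatments given to $B(u,r)$ on days $\max(1,t-m),\dots,t$.

Let $\mu_t(a)$ be the average loss on day $t$ when all units receive $a$ on all days. Regret is defined as before, and $V_m$ denotes its minimax value under Assumption 3.1.

### 3.1 Design and learning

Two changes are needed. An active cluster must be treated for $m$ days before its outcomes are usable. The background treatment must also change rarely, since each change disturbs the whole region.

> **Algorithm 2 (dynamic setting).** Divide time into $T'=\lceil T/m\rceil$ blocks of $m$ days, appending days with zero loss if needed. Set $s=r$, $\eta=\sqrt{(\log k)/T'}$ and $\zeta=\sqrt{qM/T'}$. Compute $p_\tau$ from (2), with blocks in place of days.
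>
> 1. Draw independent fair bits $\beta_1,\dots,\beta_{T'}$. Call block $\tau\ge2$ *measured* if $(\beta_{\tau-1},\beta_\tau)=(1,0)$.
> 2. If $\tau$ is measured, draw a pattern with $p=p_{\tau-1}$ at the start of block $\tau-1$. Hold it during blocks $\tau-1$ and $\tau$.
> 3. In block $\tau$, give the background treatment $A_\tau$ to all units outside active clusters. Here $A_1\sim p_1$, and $A_\tau$ is drawn given $A_{\tau-1}$ from a maximal coupling of $p_{\tau-1}$ and $p_\tau$.
> 4. If $\tau$ is measured, let $\widehat g_\tau$ be four times (1), with each outcome averaged over block $\tau$. Otherwise set $\widehat g_\tau=0$.

Two consecutive blocks are never both measured, so the patterns do not overlap in time.

### 3.2 Regret in the dynamic setting

**Theorem 3.2.** Let $d\ge2$ and $\Lambda=\log(eT/m)$. Then
$$\min\Big\{T,\sqrt{mT\log k}+\Big(\frac{mk}{M+\Lambda^2}\Big)^{1/3}T^{2/3}\Big\}\lesssim V_m\lesssim\min\Big\{T,\sqrt{mT\log k}+\Big(\frac{mk}M\Big)^{1/3}T^{2/3}\Big\}.$$
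The second expression in the upper bound is attained by Algorithm 2 with $q=(k/(MT'))^{1/3}$, whenever this is at most one.

The bounds match up to constants when $M\ge\Lambda^2$. Otherwise they differ by a factor of at most order $\Lambda^{2/3}$.

For comparison, Gan (2026) proved that bandits with losses $y_t(a)\in[0,1]$ and unit switching costs have minimax regret of order
$$\min\{T,\ k^{1/3}T^{2/3}/\log^{2/3}(2+T/k)\}.$$
The losses $Y_{t,u}=\frac12y_t(Z_{t,u})+\frac12\mathbb I\{Z_{t,u}\ne Z_{t-1,u}\}$ satisfy Assumption 3.1, so this rate is a lower bound for every global design. For fixed $k$ and $m$, Theorem 3.2 shows that unrestricted designs attain $V_m\lesssim\sqrt T$ exactly when $M\gtrsim\sqrt T$.

## 4. Concluding Remarks

We have shown that spatial randomization reduces expected regret, and have determined by how much. The lower bound rests on one geometric fact. In two or more dimensions there is a noise field of bounded variance under which the information gained from any assignment, beyond one observation per day, is bounded by the size of its boundaries.

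Several questions are not settled here. Firstly, our upper bounds also hold for $d=1$, but the lower bound construction uses $d\ge2$. Secondly, the dynamic result assumes a finite interference range, and leaves a logarithmic gap when $M<\Lambda^2$. Finally, we have studied expected regret, and the optimal tail behavior remains to be found.

## Supplementary Material

Throughout, $e_a$ is the $a$th coordinate vector and $d_{\rm TV}$ is total variation distance. We write $\rho_u(z)$ for the largest $j\le n-1$ such that $z$ is constant on $B(u,j)$.

### S.1 The learning rule

**Lemma S.1.** Let $\widehat g_1,\dots,\widehat g_T\in[0,\infty)^k$, define $p_t$ by (2), and put $\kappa(x)=\min\{\eta x,2\zeta x^{3/2}\}$. For every $a$,
$$\sum_t\langle\widehat g_t,p_t-e_a\rangle\le\frac{\log k}\eta+\frac{2\sqrt k}\zeta+\sum_t\sum_{i=1}^k\kappa(p_t(i))\,\widehat g_t(i)^2.\tag{3}$$
Moreover, $d_{\rm TV}(p_t,p_{t+1})\le\eta\langle\widehat g_t,p_t\rangle$.

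*Proof.* Write $\Psi(p)=\sum_ih(p(i))$. The function $h''(x)=1/(\eta x)+1/(2\zeta x^{3/2})$ is positive and decreasing, and $1/h''\le\kappa$. Since $h'(0+)=-\infty$, all coordinates of $p_t$ are positive. The first-order conditions give
$$h'(p_t(i))-h'(p_{t+1}(i))=\widehat g_t(i)-\lambda_t,$$
with $\lambda_t$ independent of $i$. Some coordinate does not decrease, so $\lambda_t\ge0$. For a coordinate that decreases, the left side is at least $h''(p_t(i))\{p_t(i)-p_{t+1}(i)\}$. Hence, for every $i$,
$$\{p_t(i)-p_{t+1}(i)\}_+\le\kappa(p_t(i))\,\widehat g_t(i).\tag{4}$$
Summing over $i$ proves the second claim.

By induction on $T$, the quantity $\Psi(p_1)+\sum_{t\le T}\langle\widehat g_t,p_{t+1}\rangle$ is at most the minimum of $\Psi(p)+\sum_{t\le T}\langle\widehat g_t,p\rangle$. Since $p_1$ is uniform,
$$\sum_t\langle\widehat g_t,p_{t+1}-e_a\rangle\le\Psi(e_a)-\Psi(p_1)\le\frac{\log k}\eta+\frac{2\sqrt k}\zeta.$$
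Adding $\sum_t\langle\widehat g_t,p_t-p_{t+1}\rangle$ and using (4) proves (3). ∎

We use the lemma as follows. Suppose that $p$ is fixed and that a random vector $g$ satisfies $\mathbb Eg(i)^2\le C\{1+1/(Kp(i))\}$. Applying the two bounds in $\kappa$ to the two terms separately gives
$$\mathbb E\sum_i\kappa(p(i))g(i)^2\le C(\eta+2\zeta\sqrt k/K).$$
If this holds conditionally for each term of (3), with $\eta=\sqrt{(\log k)/T}$ and $\zeta=\sqrt{K/T}$, then the right side of (3) has expectation at most
$$(1+C)\big(\sqrt{T\log k}+2\sqrt{kT/K}\big).\tag{5}$$

### S.2 Proof of Proposition 2.2 and the upper bound in Theorem 2.3

*Proof of Proposition 2.2.* (i) The event in (1) has probability $\pi q\,p(a)$. On this event $Z_t$ equals $a$ on $B(u,s)$, so $Y_{t,u}(Z_t)$ is within $\psi(s)$ of $Y_{t,u}(a,\dots,a)$.

(ii) Condition on the shift. Give each cluster $\mathcal C$ the weight $w_{\mathcal C}=|\mathcal C|/N$. These weights sum to one and are at most $4^d/M_s$. Let $I_{\mathcal C}$ indicate that $\mathcal C$ is active with treatment $a$. The $I_{\mathcal C}$ are independent with mean $qp(a)$, and
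$$0\le\widehat g_t(a)\le\frac{\sum_{\mathcal C}w_{\mathcal C}I_{\mathcal C}}{\pi q\,p(a)}.$$
The numerator has second moment at most $\{qp(a)\}^2+qp(a)4^d/M_s$. Since $\pi\ge2^{-d}$, the claim follows.

(iii) Write $Z=Z_t$ and $\rho=\rho_u(Z)$. By Assumption 2.1,
$$Y_{t,u}(Z)\le Y_{t,u}(Z_u,\dots,Z_u)+\psi(\rho).$$
Since $Z_u\sim p$, the first term has expectation $\langle p,\mu_t\rangle$ after averaging over $u$. For the second term,
$$\psi(\rho)\le\psi(s)+\sum_{j<s}\{\psi(j)-\psi(j+1)\}\,\mathbb I\{\rho\le j\}.$$
Let $j<s$. The event $\rho\le j$ requires $B(u,j+1)$ to meet more than one tile, at least one of which is active. This ball meets at most $2^d$ tiles. It meets more than one with probability at most $d(j+1)/\{2(s+1)\}$. Thus
$$\mathbb P(\rho\le j)\le d2^{d-1}q\,\frac{j+1}{s+1}.$$
Summation by parts gives $\sum_{j<s}\{\psi(j)-\psi(j+1)\}(j+1)\le\sum_{j<s}\psi(j)$, which proves (iii). ∎

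*Proof of the upper bound.* Apply Proposition 2.2 conditionally on the past, and use (5) with $K=qM_s$. The regret of Algorithm 1 is then
$$\lesssim\sqrt{T\log k}+T\psi(s)+\sqrt{kT/(qM_s)}+Tq\varphi(s).$$
Take $q$ as in the theorem. If $q<1$, each of the last two terms equals $(kT^2\varphi(s)/M_s)^{1/3}$. If $q=1$, they are at most $(kT/M_s)^{1/2}$ and $(kT^2\varphi(s)/M_s)^{1/3}$, respectively. This gives the bound $\sqrt{T\log k}+F(s)$.

The bound $T$ is trivial. For $\sqrt{kT}$, assign $A_t\sim p_t$ to every unit and use $\widehat g_t(a)=\ell_t(Z_t)\mathbb I\{A_t=a\}/p_t(a)$. This is unbiased, and (5) applies with $C=K=1$. ∎

### S.3 Proof of the lower bound in Theorem 2.3

We begin with the standard full-information bound.

**Lemma S.2.** Even without interference, $V\gtrsim\min\{T,\sqrt{T\log k}\}$.

*Proof.* Let $Y_{t,u}(z)=y_t(z_u)$, and reveal all of $y_t$ after day $t$. Under $P_0$, the $y_t(a)$ are independent Bernoulli$(1/2)$ variables. Under $P_\chi$, for $\chi\in[k]$, the mean of $y_t(\chi)$ is lowered by
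$$\varepsilon=\min\{1/4,\tfrac18\sqrt{(\log k)/T}\}.$$
Then ${\rm KL}(P_\chi\|P_0)\le4\varepsilon^2T\le(\log k)/16$.

Let $X_a$ be the fraction of unit-day pairs that receive $a$. The variational formula for relative entropy, together with $k^x\le1+(k-1)x$ on $[0,1]$, gives
$$(\log k)\,\mathbb E_\chi X_\chi\le(\log k)/16+\log\{1+(k-1)\mathbb E_0X_\chi\}.$$
Average over $\chi$, using concavity, $\sum_aX_a=1$ and $\log(2-1/k)\le0.6\log k$. This yields $k^{-1}\sum_\chi\mathbb E_\chi X_\chi\le2/3$. The regret under $P_\chi$ is at least $\varepsilon T(1-\mathbb E_\chi X_\chi)$, whose average is at least $\varepsilon T/3$. ∎

**A family of instances.** Fix $0\le s\le n-1$ and $0<\varepsilon\le1/4$. Put $b=s+1$, and choose an integer $J\ge0$ with $n/2<b2^J\le n$. The box $U'=\{1,\dots,b2^J\}^d$ contains at least $2^{-d}N$ units. Partition it into $2^{Jd}\le M_s$ cubic *cells* of side $b$.

Let $f_Q(z,a)$ be the fraction of cell $Q$ that receives $a$, and let $\bar f(z,a)$ be its average over cells. Set $f_Q(z,0)=0$. For $\chi\in\{0,1,\dots,k\}$ and $u\in Q$, define
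$$Y_{t,u}=\tfrac12\,{\rm clip}\big\{\tfrac12+W_{t,Q}-\varepsilon f_Q(Z_t,\chi)\big\}+\tfrac12\Pi_{t,u},\tag{6}$$
where clip is projection onto $[0,1]$. Units outside $U'$ have zero loss.

The noise $W$ is drawn in advance. It is centered, and each coordinate has variance at most $1/128$. The penalty $\Pi_{t,u}\in[0,1]$ is a known function of the assignments. It vanishes when a single treatment is used everywhere on all days.

Fix a design, and let $R$ be its worst-case regret over this family. Let $P_\chi$ be the law of a transcript that determines the design's assignments and observations. The transcript may contain additional information.

**Lemma S.3.**

(a) $N^{-1}\mathbb E_0\sum_t\sum_{u\in U'}\Pi_{t,u}\le2R$.

(b) If $\sum_{\chi=1}^k{\rm KL}(P_0\|P_\chi)\le k/8$, then $R\ge2^{-d-4}\varepsilon T$.

*Proof.* When $\chi=0$, the regret consists of the penalty term alone. This proves (a).

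For $\chi\ge1$, compare with using $\chi$ everywhere on all days. The excess loss of $u\in Q$ is nonnegative, and no clipping occurs when $|W_{t,Q}|\le1/4$. The excess is therefore at least
$$\tfrac\varepsilon2\big[1-f_Q(Z_t,\chi)-\mathbb I\{|W_{t,Q}|>1/4\}\big].$$
By Chebyshev's inequality, the indicator has mean at most $1/8$.

Put $X_a=T^{-1}\sum_t\bar f(Z_t,a)$, so that $X_a\in[0,1]$ and $\sum_aX_a=1$. Pinsker's and Jensen's inequalities give
$$\frac1k\sum_\chi\mathbb E_\chi X_\chi\le\frac1k+\Big\{\frac1{2k}\sum_\chi{\rm KL}(P_0\|P_\chi)\Big\}^{1/2}\le\frac34.$$
Averaging over $\chi$, we obtain $R\ge2^{-d}(\varepsilon T/2)(1-3/4-1/8)$. ∎

**Multiscale decomposition.** The cells form a grid of side $2^J$. Let $\mathcal H$ be the collection of its dyadic cubes of side $2^j$, for $0\le j<J$. For $H\in\mathcal H$, write $j(H)$ for its level and $H^+$ for its parent cube.

For a function $f$ on the cells, let $f_H$ be its average over $H$, and put $c_H(f)=f_H-f_{H^+}$. Telescoping gives
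$$f_Q=\bar f+\sum_{H\in\mathcal H:\,Q\in H}c_H(f).\tag{7}$$
Let $\|\nabla f\|=\sum_{Q\sim Q'}|f_Q-f_{Q'}|$, where the sum is over unordered pairs of cells that share a face.

**Lemma S.4.** If $d\ge2$ and $0\le f\le1$, then $\sum_{H\in\mathcal H}2^{j(H)/2}c_H(f)^2\le7\|\nabla f\|$.

*Proof.* Let $G$ be a dyadic cube of side $l=2^{j+1}$. Let $\|\nabla f\|_G$ be the part of $\|\nabla f\|$ coming from pairs inside $G$.

Join two independent uniform cells of $G$ by changing one coordinate at a time. Step $i$ lies on a line chosen uniformly among the $l^{d-1}$ lines of $G$ in direction $i$. It changes $f$ by at most the variation of $f$ on that line. Hence the average of $|f-f_G|$ over $G$ is at most $l^{1-d}\|\nabla f\|_G$.

Summing over the $2^d$ children of $G$ gives
$$\sum_{H:\,H^+=G}|c_H(f)|\le2^dl^{1-d}\|\nabla f\|_G=2^{1-j(d-1)}\|\nabla f\|_G.$$
Since $|c_H|\le1$ and $d\ge2$, the cubes of level $j$ satisfy $\sum_Hc_H^2\le2^{1-j}\|\nabla f\|$. Finally, $\sum_{j\ge0}2^{1-j/2}<7$. ∎

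**The cost of boundaries.** Define
$$\Pi_u(z)=\psi(\rho_u(z))\,\mathbb I\{\rho_u(z)<s\},\qquad\Delta(z)=\sum_{a=1}^k\|\nabla f(z,a)\|.$$

**Lemma S.5.** Every assignment $z$ satisfies
$$\Delta(z)\le2dM_s\qquad\text{and}\qquad\varphi(s)\Delta(z)\le4dM_s\cdot\frac1N\sum_{u\in U'}\Pi_u(z).$$

*Proof.* There are at most $dM_s$ adjacent pairs of cells, and each contributes at most 2 to $\Delta$. This gives the first bound.

For $Q\sim Q'$, split $Q\cup Q'$ into $b^{d-1}$ parallel segments of $2b$ units, each running through both cells. If $z$ is nonconstant on exactly $\nu$ of these segments, then
$$\sum_a|f_Q(z,a)-f_{Q'}(z,a)|\le2\nu/b^{d-1}.$$
A nonconstant segment contains two consecutive units with different treatments. At least $b$ units of the segment lie on one side of the gap between them. Number these $j=0,1,\dots$, moving away from the gap.

Unit $j$ is within distance $j+1$ of both members of the pair, so its radius $\rho_u$ is at most $j$. Thus $\Pi_u\ge\psi(j)$ for $j<s$. It follows that
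$$\nu b\,\varphi(s)\le\sum_{u\in Q\cup Q'}\Pi_u(z).$$
Sum over adjacent pairs. Each cell belongs to at most $2d$ pairs, so $b^d\varphi(s)\Delta(z)\le4d\sum_{u\in U'}\Pi_u(z)$. Since $b^d=N/M_s$, this is the second bound. ∎

*Proof of the lower bound.* Let
$$R_*=\min\{T,\sqrt{kT},\min_sF(s)\},\qquad\varepsilon=c_0R_*/T,$$
where $c_0\le1/4$ is a small constant depending on $d$. Let $s$ be the smallest integer with $\psi(s)\le\varepsilon$. Use (6) with $\Pi_{t,u}=\Pi_u(Z_t)$.

*Step 1: the instances satisfy Assumption 2.1.* Suppose that $z$ and $z'$ agree on $B(u,j)$, where $u\in Q$.

If $j\ge s$, both terms of (6) are unchanged. Indeed, $Q\subset B(u,s)$, and $\Pi_u$ depends only on $B(u,s)$.

If $j<s$, the first term changes by at most $\varepsilon/2<\psi(j)/2$. For the penalty, either $\rho_u(z)=\rho_u(z')<j$, or both radii are at least $j$. In the latter case both penalties lie in $[0,\psi(j)]$. So the second term also changes by at most $\psi(j)/2$.

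*Step 2: the information bound.* Put $\sigma^2=1/640$. Take independent variables
$$W_t^\circ\sim N(0,\sigma^2),\qquad\xi_{t,H}\sim N(0,\sigma^22^{-j(H)/2}),$$
and set
$$W_{t,Q}=W_t^\circ+\sum_{H\in\mathcal H:\,Q\in H}\xi_{t,H}.\tag{8}$$
The variance of (8) is at most $5\sigma^2=1/128$.

Let the transcript contain the design's internal randomness and, for each day, the quantities
$$W_t^\circ-\varepsilon\bar f(Z_t,\chi),\qquad\xi_{t,H}-\varepsilon c_H(f(Z_t,\chi))\quad(H\in\mathcal H).$$
By (7), these determine all observed losses. Given the past, they are independent Gaussian variables, and only their means depend on $\chi$.

The chain rule for relative entropy, Lemma S.4 and $\sum_\chi\bar f(Z_t,\chi)^2\le1$ give
$$\sum_{\chi=1}^k{\rm KL}(P_0\|P_\chi)\le320\,\varepsilon^2\Big\{T+7\,\mathbb E_0\sum_t\Delta(Z_t)\Big\}.\tag{9}$$

*Step 3: conclusion.* Suppose that $R<2^{-d-4}\varepsilon T$. By Lemmas S.3(a) and S.5, the right side of (9) is at most
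$$C\varepsilon^2T\big[1+M_s\min\{1,\varepsilon/\varphi(s)\}\big].$$
Here $C$ depends only on $d$, and the minimum is 1 if $\varphi(s)=0$.

Since $R_*\le\sqrt{kT}$, we have $\varepsilon^2T\le c_0^2k$. Also $F(s)\ge\varepsilon T/c_0$, while $T\psi(s)\le\varepsilon T$. Hence one of the last two terms of $F(s)$ is at least $\varepsilon T/(3c_0)$. Accordingly,
$$\varepsilon^2TM_s\le9c_0^2k\qquad\text{or}\qquad\varepsilon^3TM_s/\varphi(s)\le27c_0^3k.$$
In either case, (9) is at most $k/8$ when $c_0$ is small enough. This contradicts Lemma S.3(b), so $V\gtrsim R_*$.

The expression in Theorem 2.3 is at most $R_*+\min\{T,\sqrt{T\log k}\}$. Lemma S.2 therefore completes the proof. ∎

### S.4 Proof of the upper bound in Theorem 3.2

If $k>MT'$, the stated bound equals $T$ and is trivial. Otherwise run Algorithm 2 with $q=(k/(MT'))^{1/3}$. Let $\bar\mu_\tau(a)$ be the average of $\mu_t(a)$ over block $\tau$.

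Consider an interior unit of an active cluster with treatment $a$, in a measured block $\tau$. Its whole neighborhood receives $a$ throughout blocks $\tau-1$ and $\tau$. Its outcomes in block $\tau$ are thus exactly those under permanent use of $a$.

Consequently, the estimates $\widehat g_\tau$ and the distributions $p_\tau$ are functions of the bits and patterns alone. Conditionally on all bits and patterns, the coupling in Step 3 gives
$$A_\tau\sim p_\tau,\qquad\mathbb P(A_\tau\ne A_{\tau-1})=d_{\rm TV}(p_{\tau-1},p_\tau).$$

Let $\mathcal F_{\tau-2}$ be generated by the bits up to index $\tau-2$ and the patterns of measured blocks up to $\tau-2$. Then $p_{\tau-1}$ is $\mathcal F_{\tau-2}$-measurable. Given $\mathcal F_{\tau-2}$, block $\tau$ is measured with probability $1/4$. The proofs of Proposition 2.2(i) and (ii) therefore give, for $\tau\ge2$,
$$\mathbb E(\widehat g_\tau\mid\mathcal F_{\tau-2})=\bar\mu_\tau,\qquad\mathbb E\{\widehat g_\tau(a)^2\mid\mathcal F_{\tau-2}\}\le4\cdot16^d\Big\{1+\frac1{qMp_{\tau-1}(a)}\Big\}.$$

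If $\widehat g_\tau\ne0$, then $\widehat g_{\tau-1}=0$, and so $p_\tau=p_{\tau-1}$. We may thus replace $p_\tau$ by $p_{\tau-1}$ in every term of Lemma S.1 that involves $\widehat g_\tau$. Using (5), we obtain
$$\mathbb E\sum_{\tau\ge2}\langle\bar\mu_\tau,p_{\tau-1}-e_a\rangle\lesssim\sqrt{T'\log k}+\sqrt{kT'/(qM)}.\tag{10}$$
The second claim of Lemma S.1 likewise gives $\mathbb E\,d_{\rm TV}(p_{\tau-1},p_\tau)\le\eta$ for every $\tau\ge2$.

In block $\tau\ge2$, the losses of unit $u$ equal those under permanent use of $A_{\tau-1}$ unless one of two events occurs.

- The background changes, so that $A_\tau\ne A_{\tau-1}$. This has probability at most $\eta$.
- The ball $B(u,r)$ meets an active cluster of a pattern drawn for block $\tau-1$, $\tau$ or $\tau+1$. This has probability at most $3\cdot2^dq$.

The expected average loss in block $\tau$ is therefore at most $\mathbb E\langle\bar\mu_\tau,p_{\tau-1}\rangle+\eta+3\cdot2^dq$. The first block contributes at most $m$ to the regret. Together with (10), the regret is
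$$\lesssim m\big\{1+\sqrt{T'\log k}+\sqrt{kT'/(qM)}+qT'\big\}.$$
Substituting $q$ and using $T'\le2T/m$ proves the bound. ∎

### S.5 Proof of the lower bound in Theorem 3.2

**Reduction to one period of carryover.** Put $m'=\lceil m/2\rceil$ and $T_1=\lfloor T/m'\rfloor$. Divide the first $m'T_1\ge T/2$ days into blocks of length $m'$, and give the remaining days zero loss.

Let the losses be constant within each block. Let them depend only on the assignments made on the first days of the current and preceding blocks. These days have lag at most $2m'-1\le m$, so Assumption 3.1 permits this. Assignments on other days then affect neither losses nor observations.

Hence $V_m\ge m'V'$, where $V'$ is the minimax regret with horizon $T_1$ and carryover 1. Put $L=\lfloor\log_2T_1\rfloor+1$, so that $L\lesssim\Lambda$. It suffices to show that
$$V'\gtrsim\min\{T_1,\sqrt{T_1\log k}\}+\min\Big\{T_1,\Big(\frac k{M+L^2}\Big)^{1/3}T_1^{2/3}\Big\}.\tag{11}$$
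The first term follows from Lemma S.2, which in particular gives $V'\gtrsim1$.

For the second term, set
$$\varepsilon=c_0\min\{1,(k/((M+L^2)T_1))^{1/3}\},$$
with $c_0\le1/4$ small. We must show that $V'\gtrsim\varepsilon T_1$. Since $V'\gtrsim1$, we may assume that $\varepsilon T_1\ge1$.

**The instances.** Use (6) with horizon $T_1$, $s=r$ and $\psi(j)=\mathbb I\{j<r\}$. Then $\varphi(r)\ge1/2$. Take the penalty
$$\Pi_{t,u}=\max\big[\Pi_u(Z_t),\ \mathbb I\{Z_{t,u}\ne Z_{t-1,u}\}\big],\qquad Z_0=Z_1.$$
These losses satisfy Assumption 3.1 with carryover 1.

Keep the variables $\xi_{t,H}$ in (8), but replace $W_t^\circ$ by the multiscale walk of Dekel et al. (2014). Let $t^-$ be the integer obtained from $t$ by setting its lowest nonzero binary digit to zero. Define
$$W_0^\circ=0,\qquad W_t^\circ=W_{t^-}^\circ+\xi_t^\circ,$$
with independent $\xi_t^\circ\sim N(0,\sigma^2/L)$.

Each $W_t^\circ$ is a sum of at most $L$ increments, so the variance bound for (8) still holds. Also, each integer lies in at most $L$ of the intervals $(t^-,t]$ with $t\le T_1$. This is because there are at most $L$ distinct lengths, and intervals of equal length are disjoint.

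**The information bound.** Write $x_t(\chi)=\bar f(Z_t,\chi)$ for $t\ge1$, and set $x_0(\chi)=0$. In the transcript, replace $W_t^\circ-\varepsilon x_t(\chi)$ by
$$\xi_t^\circ-\varepsilon\{x_t(\chi)-x_{t^-}(\chi)\}.$$
Summing these entries along $t,t^-,(t^-)^-,\dots$ recovers the replaced quantity. The transcript therefore still determines the observations.

The total contribution of the new entries to $\sum_\chi{\rm KL}(P_0\|P_\chi)$ is
$$320\,\varepsilon^2L\,\mathbb E_0\sum_{\chi,t}\{x_t(\chi)-x_{t^-}(\chi)\}^2\le320\,\varepsilon^2L^2\,\mathbb E_0\sum_{\chi,t}|x_t(\chi)-x_{t-1}(\chi)|.$$
The terms with $t=1$ sum to one. For $t\ge2$, the sum over $\chi$ is at most twice the fraction of $U'$ whose treatment changes on day $t$. By Lemma S.3(a), the last expectation is at most $1+2^{d+2}R$.

As in (9), the remaining entries contribute at most $2240\,\varepsilon^2\,\mathbb E_0\sum_t\Delta(Z_t)$. By Lemmas S.3(a) and S.5 and the bound $\varphi(r)\ge1/2$, we have $\mathbb E_0\sum_t\Delta(Z_t)\le16dMR$. Altogether,
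$$\sum_{\chi=1}^k{\rm KL}(P_0\|P_\chi)\le C\varepsilon^2(M+L^2)(1+R),$$
where $C$ depends only on $d$.

If $R<2^{-d-4}\varepsilon T_1$, the right side is at most
$$2C\varepsilon^3(M+L^2)T_1\le2Cc_0^3k.$$
This is at most $k/8$ for small $c_0$, contradicting Lemma S.3(b). Thus $V'\ge2^{-d-4}\varepsilon T_1$, which proves (11). ∎
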